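\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\begin{document}

\begin{center}
AN EXTREME POINT PROOF OF WASSERMANN'S THEOREM\\
ON TENSOR PRODUCTS OF MASAS.\footnote{Version of December 2026}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract.} Let $C_1\subseteq A_1$ and $C_2\subseteq A_2$ be maximal
abelian self-adjoint subalgebras (masas) of C*-algebras. Wassermann proved
that if $C_1$ has the extension property and $C_2$ contains an approximate
identity for $A_2$, then $C_1\otimes C_2$ is a masa in every C*-completion
of $A_1\odot A_2$. A short proof of this theorem, and of the commutant
formula behind it, is given by adapting de Branges' proof of the
Stone-Weierstrass theorem. It needs no slice map theorem, no factorisation
lemma for states and no averaging over unitaries, and it treats unital and
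non-unital algebras together.

\bigskip
{\bf 1. Introduction.} The centre of a tensor product of two C*-algebras is
the tensor product of their centres. This is due to Haydon and Wassermann
[{\bf 6}] for the minimal norm and to Archbold [{\bf 2}] for an arbitrary
C*-norm $\beta$, with a second proof by Batty [{\bf 4}]. For masas the
corresponding statement holds for the minimal norm, by a slice map theorem
[{\bf 12}, Theorem 4], but not in general. Wassermann [{\bf 13}] found
counterexamples, and showed that it does hold for every $\beta$ when one
masa has the Kadison-Singer extension property and the other contains an
approximate identity. The substance of his theorem is that, for a masa $C$
of $A_1$ with the extension property, the commutant of $C\otimes 1$ in
$A_1\otimes_\beta A_2$ is $C\otimes A_2$.

The proof in [{\bf 13}], modelled on Batty's, compares $\beta$ with the
minimal norm. The slice map theorem reduces the problem to elements in the
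kernel of $A_1\otimes_\beta A_2\to A_1\otimes_{\min}A_2$. Such an element is
tested against a state constructed from a left ideal, and a factorisation
lemma shows this state to be a product. Two further arguments, one for each
factor, adjoin an identity and remove it again. Two alternatives are noted
in [{\bf 13}]. For unital algebras one can quote Archbold's characterisation
[{\bf 3}] of the extension property by averages of unitary conjugates, which
moves the work into that result. When {\it both} masas have the extension
property, maximality follows from the commutative Stone-Weierstrass theorem.

The proof given here is closest in spirit to this last remark, but uses a
proof of the Stone-Weierstrass theorem in place of its statement. If the
commutant were too large, it would carry two different positive functionals
agreeing on $C\otimes A_2$. An extreme pair of this kind is concentrated at
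one character of $C$, and there the extension property makes its two members
equal. The minimal norm plays no part in this argument, and no identities
are adjoined. The device of splitting an extreme annihilating functional by
$c$ and $1-c$ is de Branges' [{\bf 5}], and such functionals are familiar
from work on the non-commutative Stone-Weierstrass problem (for which see
[{\bf 9}, \S4.7]). The results below are Wassermann's, and Theorem 2,
Corollary 3 and Proposition 4 keep the numbers they have in [{\bf 13}].
Section 2 contains the whole proof of the theorem. Section 3, which is
independent of it, verifies his counterexamples.

\bigskip
{\bf 2. Commutants of masas with the extension property.} All C*-algebras
are assumed non-zero. The {\it extension property} for a masa $C$ of $A$
consists of two conditions:

(i) each character of $C$ extends to only one pure state of $A$;

(ii) no pure state of $A$ vanishes on $C$.

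\noindent Condition (ii) is automatic if $A$ is unital, and has the standard
equivalent form [{\bf 1}, proof of Lemma 2.32]

(ii)$'$ some increasing approximate identity for $A$ lies in $C$.

\noindent The first lemma restates the definition for positive functionals.

\bigskip
{\sc Lemma 1.} {\it Let $C$ be a masa of $A$ with the extension property.
Each character $\chi$ of $C$ has a unique state extension $\bar\chi$ to $A$.
If $\omega$ is a positive functional on $A$ and $\omega|_C=t\chi$ with
$t\geq0$, then $\omega=t\bar\chi$.}

\bigskip
{\it Proof.} The states extending $\chi$ form a weak*-compact face of the
state space. By (i) this face has just one extreme point, so by the
Krein-Milman theorem it is a single point. By (ii)$'$,
$\|\omega\|=\|\omega|_C\|=t$, so either $\omega=0$ and $t=0$, or $\omega/t$
is a state extending $\chi$. \qed

\bigskip
Let $A_1\otimes_\beta A_2$ act faithfully and non-degenerately on a Hilbert
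space. As usual $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$ denote the
commuting non-degenerate representations of $A_1$ and $A_2$ with
$(a\otimes1)(1\otimes b)=a\otimes b$ [{\bf 11}, \S IV.4]. An unadorned
$\otimes$ between subalgebras denotes the closure of their algebraic tensor
product in $A_1\otimes_\beta A_2$, and $Y^c$ is the set of elements of
$A_1\otimes_\beta A_2$ which commute with a set $Y$ of operators.

\bigskip
{\sc Theorem 2.} {\it Let $A_1$ and $A_2$ be C*-algebras, unital or not, and
let $\beta$ be a C*-norm on $A_1\odot A_2$. If $C$ is a masa of $A_1$ with
the extension property, then}
\[(C\otimes1)^c=C\otimes A_2.\]

{\it Proof.} The C*-algebra $D=(C\otimes1)^c$ contains $C\otimes A_2$.
Suppose that it is strictly larger. Let $S$ be the weak*-compact convex set
of pairs $\varphi=(\varphi_1,\varphi_2)$ of positive functionals on $D$
which agree on $C\otimes A_2$ and satisfy
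$\|\varphi\|:=\|\varphi_1\|+\|\varphi_2\|\leq1$. By the Hahn-Banach theorem
some non-zero bounded hermitian functional on $D$ annihilates
$C\otimes A_2$. It is a difference of positive functionals, so $S$ contains
a pair with $\varphi_1\neq\varphi_2$. By the Krein-Milman theorem such a
pair $\varphi$ can be chosen extreme in $S$, and then $\|\varphi\|=1$.

For $c\in C$, multiplication by $c\otimes1$ preserves both $D$ and
$C\otimes A_2$. Write $c\varphi$ for the pair of functionals
$x\mapsto\varphi_i((c\otimes1)x)$. If $0\leq c\leq1$, then
$0\leq(c\otimes1)x\leq x$ for positive $x\in D$, because the two factors
commute. Hence $c\varphi$ and $\varphi-c\varphi$ lie in $S$. Their norms add
up to $1$, the norm being additive on positive functionals, so extremality
gives $c\varphi=\|c\varphi\|\varphi$. By linearity there are scalars
$\chi(c)$ with
\[c\varphi=\chi(c)\varphi\qquad(c\in C),\]
and since $\varphi\neq0$, the map $\chi$ is linear and multiplicative.

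Extend $\varphi_1$ and $\varphi_2$ to positive functionals on
$A_1\otimes_\beta A_2$, and fix a positive $b\in A_2$. The positive
functionals $\omega_i(a)=\varphi_i(a\otimes b)$ on $A_1$ agree on $C$, and
\[\omega_i(ce)=\chi(c)\,\omega_i(e)\qquad(c,e\in C).\]
Letting $e$ run through an increasing approximate identity of $C$ shows that
their common restriction to $C$ is a non-negative multiple of $\chi$, which
is a character or zero. By Lemma 1, $\omega_1=\omega_2$. The elements
$a\otimes b$ with $b\geq0$ span a dense subspace of $A_1\otimes_\beta A_2$,
so $\varphi_1=\varphi_2$, a contradiction. \qed

\bigskip
The passage to masas uses, as in [{\bf 13}], the standard fact that
$C_0(X)\odot A$ has only one C*-norm, with completion $C_0(X,A)$
[{\bf 11}, \S IV.4].

\bigskip
{\sc Corollary 3.} {\it Let $C_1$ be a masa of $A_1$ with the extension
property, and let $C_2$ be a masa of $A_2$ containing an approximate
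identity for $A_2$ (as it does when $A_2$ is unital). For every C*-norm
$\beta$, the algebra $C_1\otimes C_2$ is a masa of $A_1\otimes_\beta A_2$.
It has the extension property if and only if $C_2$ has.}

\bigskip
{\it Proof.} Write $C_1=C_0(X)$, and let $(e_\lambda)$ be the approximate
identity in $C_2$. An element $x$ of $(C_1\otimes C_2)^c$ commutes with the
strong limit $c\otimes1$ of $c\otimes e_\lambda$ for each $c\in C_1$. By
Theorem 2, $x\in C_1\otimes A_2=C_0(X,A_2)$. Each value of the function $x$
commutes with $C_2$ and so lies in $C_2$. Hence
$x\in C_0(X,C_2)=C_1\otimes C_2$.

Suppose that $C_2$ has the extension property. Let $\varphi$ be a state of
$A_1\otimes_\beta A_2$ whose restriction to $C_1\otimes C_2$ is a character
or zero. This restriction is $t\chi_1\otimes\chi_2$, with $t\in\{0,1\}$ and
$\chi_i$ a character of $C_i$. Lemma 1, applied first to
$\varphi(c\otimes\cdot)$ for positive $c\in C_1$ and then to
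$\varphi(\cdot\otimes b)$ for positive $b\in A_2$, gives in turn
\[\varphi(c\otimes b)=t\chi_1(c)\bar\chi_2(b),\qquad
  \varphi(a\otimes b)=t\bar\chi_1(a)\bar\chi_2(b)\]
for all $c\in C_1$, $a\in A_1$ and $b\in A_2$. Thus $t\neq0$, which is (ii),
and $\varphi$ is determined by its restriction, which is (i).

If $C_2$ lacks the extension property then, since it satisfies (ii), one of
its characters has distinct pure state extensions $\psi_1$ and $\psi_2$ to
$A_2$. For a fixed $s\in X$, the pure states $f\mapsto\psi_i(f(s))$ of
$C_0(X,A_2)$ are distinct and restrict to the same character of
$C_1\otimes C_2$. They extend to pure states of $A_1\otimes_\beta A_2$, so
(i) fails for $C_1\otimes C_2$. \qed

\bigskip
{\bf Note.} The proof of Theorem 2 uses only that the two factors commute.
It shows, word for word, that for any commuting representations $\pi_1$ of
$A_1$ and $\pi_2$ of $A_2$, the commutant of $\pi_1(C)$ in the closed span
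of $\pi_1(A_1)\pi_2(A_2)$ is the closed span of $\pi_1(C)\pi_2(A_2)$.

\bigskip
{\bf 3. Tensor products of masas which fail to be maximal.} Neither
hypothesis of Corollary 3 can be dropped. The two examples of
[{\bf 13}, \S3] are treated together here, essentially by Wassermann's
argument.

Let $R=C^*_r({\mathbb F}_2)$ act on $H=\ell^2({\mathbb F}_2)$, with its
standard basis $\{\xi_g\}$. For $r\in R$ the matrix entry $(r\xi_g|\xi_h)$
depends only on $hg^{-1}$. Hence $r$ has constant diagonal, and is compact
only if it is zero. With $K$ denoting the compact operators, put
\[A=R+K(H),\qquad A_0=j(R)+K(H\oplus H),\qquad
  j(r)=\frac12\begin{pmatrix}r&r\\ r&r\end{pmatrix}.\]
Let $C\subseteq A$ be spanned by $1$ and the compact diagonal operators on
$H$, and let $C_0\subseteq A_0$ consist of the compact diagonal operators on
$H\oplus H$.

Both $A\odot A$ and $R\odot A_0$ have non-minimal C*-norms. Indeed, the
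representation of $R\odot R$ given by the left and right regular
representations is not continuous for the minimal norm [{\bf 10}]. Each of
the two tensor products contains a copy of $R\odot R$ and retracts onto it
when the compact operators are factored out, so this representation extends
to both.

\bigskip
{\sc Proposition 4.} {\it The algebras $C$ and $C_0$ are masas of $A$ and
$A_0$. For any non-minimal C*-norm $\beta$ on $A\odot A$, the algebra
$C\otimes C$ is not a masa of $A\otimes_\beta A$. For any non-minimal
C*-norm $\beta$ on $R\odot A_0$ and any masa $C_1$ of $R$, the algebra
$C_1\otimes C_0$ is not a masa of $R\otimes_\beta A_0$.}

\bigskip
{\it Proof.} An operator commuting with $C$ or with $C_0$ is diagonal. If
$r+k\in A$ is diagonal, with $k$ compact, it is the sum of the diagonal
parts of $r$ and $k$, and so lies in $C$. If $j(r)+k\in A_0$ is diagonal,
its off-diagonal corner shows that $r$ is compact, so $r=0$ and $k\in C_0$.

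In either tensor product, choose a self-adjoint $x\neq0$ in the kernel of
the canonical map onto the minimal tensor product. This map is isometric on
the tensor product of two subalgebras if one of them is abelian or is the
algebra of compact operators, since the C*-norm is then unique. Hence $x$
lies outside $C\otimes C$, respectively $C_1\otimes C_0$. For the same
reason $x(1\otimes k)=(1\otimes k)x=0$ for compact $k$, and in the first
case also $x(k\otimes1)=(k\otimes1)x=0$. Thus $x$ commutes with
$C\otimes C$, respectively $C_1\otimes C_0$. \qed

\bigskip
In the first example both masas are unital. In the second, $C_1$ may be
taken to be the masa generated by one of the two canonical unitaries, which
has the extension property [{\bf 3}, Example (i)].

\bigskip
{\bf 4. Remaining questions.} Wassermann asked whether $C_1\otimes C_2$ is a
masa of $B(H)\otimes_{\max}B(H)$ for all masas $C_1$ and $C_2$ of $B(H)$,
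where $H=\ell^2({\mathbb N})$, and pointed out the connection with the
Kadison-Singer problem. Marcus, Spielman and Srivastava [{\bf 8}] have since
proved that the atomic masa has the extension property, so by Corollary 3
the answer is yes if either masa is atomic. A non-atomic masa does not have
the extension property [{\bf 7}]. The first two paragraphs of the proof of
Theorem 2 still apply to it, but Lemma 1 does not, and the question for two
such masas is not settled here.

\bigskip
\centerline{REFERENCES}

\bigskip
\small

{\bf 1.} C.A.\ Akemann and F.\ Shultz, Perfect C*-algebras,
{\it Mem.\ Amer.\ Math.\ Soc.} {\bf 55} (1985), no.\ 326.

{\bf 2.} R.J.\ Archbold, On the centre of a tensor product of C*-algebras,
{\it J.\ London Math.\ Soc.} (2) {\bf 10} (1975), 257--262.

{\bf 3.} R.J.\ Archbold, Extensions of states of C*-algebras,
{\it J.\ London Math.\ Soc.} (2) {\bf 21} (1980), 351--354.

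{\bf 4.} C.J.K.\ Batty, On relative commutants in tensor products of
C*-algebras, {\it Math.\ Z.} {\bf 151} (1976), 215--218.

{\bf 5.} L.\ de Branges, The Stone-Weierstrass theorem,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 10} (1959), 822--824.

{\bf 6.} R.\ Haydon and S.\ Wassermann, A commutation result for tensor
products of C*-algebras, {\it Bull.\ London Math.\ Soc.} {\bf 5} (1973),
283--287.

{\bf 7.} R.V.\ Kadison and I.M.\ Singer, Extensions of pure states,
{\it Amer.\ J.\ Math.} {\bf 81} (1959), 383--400.

{\bf 8.} A.W.\ Marcus, D.A.\ Spielman and N.\ Srivastava, Interlacing
families II: Mixed characteristic polynomials and the Kadison-Singer
problem, {\it Ann.\ of Math.} (2) {\bf 182} (2015), 327--350.

{\bf 9.} S.\ Sakai, {\it C*-algebras and W*-algebras}, Springer, 1971.

{\bf 10.} M.\ Takesaki, On the cross-norm of the direct product of
C*-algebras, {\it T\^ohoku Math.\ J.} (2) {\bf 16} (1964), 111--122.

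{\bf 11.} M.\ Takesaki, {\it Theory of operator algebras I}, Springer, 1979.

{\bf 12.} S.\ Wassermann, The slice map problem for C*-algebras,
{\it Proc.\ London Math.\ Soc.} (3) {\bf 32} (1976), 537--559.

{\bf 13.} S.\ Wassermann, Tensor products of maximal abelian subalgebras of
C*-algebras, {\it Glasgow Math.\ J.} {\bf 50} (2008); arXiv:0711.0131.

\end{document}
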